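\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Gevrey estimates for tori of the dissipative standard map
without a Newton method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the standard map with friction $\e^\alpha$, a potential of size
$\e$, and a drift adjusted so as to keep an invariant circle whose frequency
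has Diophantine exponent $\tau$. Bustamante and de la Llave proved that, for
trigonometric polynomial potentials, the expansions in $\e$ of the circle and of
the drift are Gevrey with exponent $2\tau/\alpha$.

We give a short, self-contained proof of their theorem. It yields the exponent
$\tau/\alpha$ and applies to every analytic potential. In that class the
exponent cannot be lowered.

The proof uses one norm, in which a factor $\e^\alpha$ absorbs a small divisor.
After a fixed Taylor polynomial is subtracted, a Wronskian identity bounds the
rest of the series in this norm.
\end{abstract}

\maketitle

\section{Introduction}

Weak friction, such as the tidal friction of celestial mechanics, destroys most
invariant tori of a conservative system. A torus of prescribed Diophantine
frequency can be kept by tuning an external force, the \emph{drift}
\cite{CCh09,CCL13}. The torus and the drift then have Lindstedt expansions in
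the small parameter \cite{CCL17}. These are expected to diverge, and one would
like to know how fast their coefficients grow.

For the dissipative standard map, the computations in \cite{BC19,BC20} suggested
growth like a power of $n!$. The paper \cite{BL22} proved this for trigonometric
polynomial potentials, with the power $2\tau/\alpha$, where $\tau$ is the
Diophantine exponent and $\alpha$ is the order of the friction. Its proof is a
quasi-Newton scheme on power series, estimated on domains that shrink both in
the angle and in the parameter. The later paper \cite{BL23} gave an elementary
proof of the Gevrey property for $\alpha=3$ in any dimension. Its main theorem
asserts that some Gevrey exponent exists, without giving the value
$2\tau/\alpha$. That paper also assumes a trigonometric polynomial potential,
and it conjectures that analyticity is enough.

Here we prove the Main Theorem of \cite{BL22}, exponent included, by a single a
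priori estimate. There is no sequence of approximate solutions or of domains,
and no count of Fourier degrees. The only external tool is Cauchy's inequality.
The same argument halves the exponent and proves the conjecture just mentioned
for maps of the cylinder.

The ingredients have well known origins. The Wronskian identity is the
factorization used by Levi and Moser \cite{LM01}, which has dissipative versions
in \cite{CCh09,CC10}. It is the scalar form of the automatic reducibility used
in \cite{CCL13,BL22}. Subtracting a Taylor polynomial and treating the remainder
in a space of Gevrey series is Malgrange's approach to Maillet's theorem
\cite{Mal89}. Our norm plays, on the Fourier side, the role that Nagumo norms
play in singular perturbation theory \cite{CRSS00}. What we add is the weight
\eqref{weight}, and the observation that with this weight it is enough to factor
the linearized operator once, to a fixed finite order.

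\subsection{A preview of the main result}

The map under study is
\begin{equation}\label{map}
f_{\e,\mu}(x,y)=\bigl(x+\lambda y+\mu-\e V'(x),\ \lambda y+\mu-\e V'(x)\bigr),
\qquad \lambda=1-\e^\alpha,
\end{equation}
on $\TT\times\RR$, where $\TT=\RR/\ZZ$ and $\alpha\ge1$ is an integer.
Theorem~\ref{main} bounds the $n$-th coefficients of the invariant circle and of
the drift $\mu$ by $CR^nn^{(\tau/\alpha)n}$.

The exponent can be understood as follows. The Lindstedt recursion divides by
the square of a small divisor at every order, which suggests the exponent
$2\tau$ whatever $\alpha$ is. The Wronskian identity rearranges the equation so
that every small divisor comes with a factor $\e^\alpha$. One then loses
$n^\tau$ only once every $\alpha$ orders.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:statement} states
the theorem. Section~\ref{sec:linear} introduces the norm and proves the linear
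estimate, from which the theorem is deduced in Section~\ref{sec:proof}.
Appendix~\ref{sec:sharp}, which is not used in the proof, shows that the
exponent is optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic functions and formal power series}

Fix $\rho>0$ and let
$\TT_\rho=\{\theta\in\CC/\ZZ:|\operatorname{Im}\theta|\le\rho\}$. Let $\A$ be
the algebra of functions holomorphic in some neighborhood of $\TT_\rho$. For
$\rho_0\le\rho$ we write $|\cdot|_{\rho_0}$ for the supremum norm on
$\TT_{\rho_0}$. By Cauchy's inequality, a Fourier series belongs to $\A$ exactly
when its coefficients are $O(e^{-2\pi\rho_1|k|})$ for some $\rho_1>\rho$.

For a formal series $g=\sum_{n\ge0}g_n\e^n\in\A[[\e]]$, we denote by
$\hat g_{n,k}$ the $k$-th Fourier coefficient of $g_n$, by $g'$ the derivative
in $\theta$, and by $\av g=\sum_n\hat g_{n,0}\e^n\in\CC[[\e]]$ the average. A
series with $g_0=0$ can be substituted into a holomorphic function by means of
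the Taylor expansion of that function.

\subsection{The Diophantine condition}

\begin{definition}
Let $\nu,\tau>0$. The set $\D(\nu,\tau)$ consists of the $\omega\in\RR$ such
that $|e^{2\pi ik\omega}-1|\ge\nu|k|^{-\tau}$ for all integers $k\ne0$.
\end{definition}

Given $\omega$, we write $g^\pm(\theta)=g(\theta\pm\omega)$.

\subsection{The invariance equation}

We look for formal series $K=\sum K_n\e^n$ and $\mu=\sum\mu_n\e^n$ which start
at the unperturbed circle, $K_0(\theta)=(\theta,\omega)$ and $\mu_0=0$, and
satisfy
\begin{equation}\label{inv}
f_{\e,\mu}\circ K=K^+ .
\end{equation}
As in \cite{BC19,BL22}, this reduces to a scalar equation. Write the first
component of $K$ as $\theta+u$, so that $u_0=0$. The difference of the two
components of \eqref{inv} says that
\begin{equation}\label{K}
K=(\theta+u,\ \omega+u-u^-).
\end{equation}
With $c=\mu-\e^\alpha\omega$, the second component of \eqref{inv} then becomes
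\begin{equation}\label{scalar}
Lu+\e V'(\theta+u)=c,\qquad\text{where}\quad
Lg=g^+-(1+\lambda)g+\lambda g^- .
\end{equation}
Thus \eqref{inv} is equivalent to \eqref{K} and \eqref{scalar}.

\section{Statement of the main result}\label{sec:statement}

The origin of the angle $\theta$ is fixed by calling $K$ \emph{normalized} when
$\av u=0$. For the map \eqref{map} this is the normalization of \cite{BL22}; see
Appendix A.2 there.

\begin{theorem}[Main Theorem]\label{main}
Let $\omega\in\D(\nu,\tau)$, $V\in\A$ and $0<\rho_0<\rho$.
\begin{itemize}
\item[(A)] Equation \eqref{inv} has exactly one normalized formal solution
$(K,\mu)$, with $K_n\in\A^2$ and $\mu_n\in\CC$ for $n\ge1$. For every $N$ there
is $C_N$ such that the truncations at order $N$ satisfy, for small $|\e|$,
\begin{equation}\label{residual}
\bigl|f_{\e,\mu^{[\le N]}}\circ K^{[\le N]}-(K^{[\le N]})^+\bigr|_{\rho_0}
\le C_N|\e|^{N+1}.
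\end{equation}
\item[(B)] There are constants $C,R$ such that
\[
|K_n|_{\rho_0}+|\mu_n|\le CR^n\,n^{(\tau/\alpha)n}\qquad\text{for all }n\ge1.
\]
\end{itemize}
\end{theorem}

\begin{remark}
A trigonometric polynomial belongs to $\A$ for every $\rho$, and
$\tau/\alpha<2\tau/\alpha$. So Theorem~\ref{main} contains the Main Theorem of
\cite{BL22}, with $\rho_0$ arbitrary. That paper also has a conditional version
for general conformally symplectic families, and remainder estimates for the
true tori. We do not discuss these.
\end{remark}

\begin{remark}
For $\tau=1$ and $\alpha=3$ the exponent is $1/3$. The exponents fitted
numerically in \cite{BC20}, for a sinusoidal potential and seven quadratic
irrationals, lie between $0.11$ and $0.31$.
\end{remark}

\section{Estimates for the linearized equation}\label{sec:linear}

\subsection{A norm for Gevrey series}

Put $s=\tau/\alpha$ and $b=2\pi(\rho-\rho_0)/s$. Let $0<r\le1$ be a parameter,
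to be fixed in Section~\ref{sec:proof}. For integers $n\ge0$ and real $t\ge0$
define
\begin{equation}\label{weight}
w(n,t)=\frac{r^n\,e^{2\pi\rho t}}{(n+bt)^{sn}},
\end{equation}
where the denominator is $1$ if $n=0$. For $g\in\A[[\e]]$ and $N\ge0$ set
\[
\|g\|_N=\sum_{n=0}^N\sum_{k\in\ZZ}|\hat g_{n,k}|\,w(n,|k|).
\]
Since $w(n,t)\le r^ne^{2\pi\rho t}$, this seminorm is finite. The cutoff $N$
serves only to ensure finiteness, and no constant will depend on it. Clearly
$\|1\|_N=1$, $\|g^\pm\|_N=\|g\|_N$ and $\|\av g\|_N\le\|g\|_N$.

\begin{lemma}\label{norm}
Let $g,h\in\A[[\e]]$.
\begin{itemize}
\item[(i)] $|g_n|_{\rho_0}\le r^{-n}n^{sn}\|g\|_n$ for $n\ge1$.
\item[(ii)] $\|gh\|_N\le\|g\|_N\|h\|_N$ and $\|\e g\|_{N+1}\le r\|g\|_N$.
\item[(iii)] Let $F(\e,\theta,\zeta)$ be holomorphic near
$\{0\}\times\TT_\rho\times\{|\zeta|\le1\}$. There are $M,r_0>0$ such that
$\|F(\e,\theta,g)\|_N\le M$ for all $r\le r_0$, all $N$, and all $g$ with
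$g_0=0$ and $\|g\|_N\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\partial_t\log w\ge2\pi\rho-sb=2\pi\rho_0$. Hence $w$ increases with
$t$ and $w(n,t)\ge r^nn^{-sn}e^{2\pi\rho_0t}$, which gives (i).

Since $n+bt$ increases with both $n$ and $t$,
\[
w(n+n',|k+k'|)\le w(n+n',|k|+|k'|)\le w(n,|k|)\,w(n',|k'|).
\]
Together with $w(1,0)=r$, this gives (ii).

For (iii), expand $F=\sum F_{n,k,j}\,\e^ne^{2\pi ik\theta}\zeta^j$. By Cauchy's
inequality, $M=\sum|F_{n,k,j}|\,r_0^ne^{2\pi\rho|k|}$ is finite for some
$r_0>0$. Now use (ii) and $w(n,t)\le r^ne^{2\pi\rho t}$.
\end{proof}

\subsection{The cohomology equation}

The Diophantine condition enters the estimates only through the next lemma. Set
\[
\delta=\nu^{-1}b^{-\tau}r^\alpha .
\]

\begin{lemma}\label{cohom}
If $g,h\in\A[[\e]]$ satisfy $\av{hg}=0$ and $\|h-1\|_N\le\frac12$, then
\[
\|\e^\alpha g\|_N\le2\delta\,\|g^+-g\|_N .
\]
\end{lemma}

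\begin{proof}
Because $s\alpha=\tau$, for $k\ne0$ we have
\[
w(n+\alpha,|k|)\le r^\alpha(b|k|)^{-\tau}\,w(n,|k|)
\le\delta\,|e^{2\pi ik\omega}-1|\,w(n,|k|).
\]
Multiplying by $|\hat g_{n,k}|$ and summing gives
$\|\e^\alpha(g-\av g)\|_N\le\delta\|g^+-g\|_N$. Moreover $\av g=\av{(1-h)g}$,
so $\|\e^\alpha\av g\|_N\le\frac12\|\e^\alpha g\|_N$. Add the two inequalities
and absorb the last term.
\end{proof}

\subsection{The Wronskian estimate}

\begin{lemma}[Main Lemma]\label{linear}
Assume $\delta\le\frac1{12}$. Let $\ell\in\A[[\e]]$ satisfy $\ell_0=1$,
$\av\ell=1$ and $\|\ell-1\|_N\le\frac16$. Given $v\in\A[[\e]]$ with $\av v=0$
and $\kappa\in\CC[[\e]]$, put
\begin{equation}\label{G}
G=\ell\,Lv-v\,L\ell-\kappa\ell .
\end{equation}
Then $\|\e^{2\alpha}v\|_N\le\|G\|_N$ and $\|\kappa\|_N\le2\|G\|_N$.
\end{lemma}

\begin{proof}
We omit the index $N$. The geometric series gives $\|1/\ell-1\|\le\frac15$, so
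$h=1/(\ell\ell^+)$ satisfies $\|h-1\|\le(\frac65)^2-1<\frac12$. Expanding both
sides, one sees that the Wronskian $W=\ell v^+-\ell^+v$ satisfies
\begin{equation}\label{wronskian}
W-\lambda W^-=\ell\,Lv-v\,L\ell,\qquad hW=(v/\ell)^+-v/\ell .
\end{equation}
As $\lambda=1-\e^\alpha$, the first identity reads
\[
W-W^-=H+\kappa\ell,\qquad\text{where}\quad H=G-\e^\alpha W^- .
\]
Taking averages gives $\kappa=-\av H$. Hence $\|\kappa\|\le\|H\|$ and
$\|W^+-W\|=\|W-W^-\|\le3\|H\|$.

The second identity in \eqref{wronskian} shows that $\av{hW}=0$. By
Lemma~\ref{cohom},
\[
\|\e^\alpha W\|\le6\delta\|H\|\le\tfrac12\|G\|+\tfrac12\|\e^\alpha W\| .
\]
Therefore $\|\e^\alpha W\|\le\|G\|$ and $\|\kappa\|\le\|H\|\le2\|G\|$.

Finally, $g=\e^\alpha v/\ell$ satisfies $\av{\ell g}=0$ and
$g^+-g=h\,\e^\alpha W$. Lemma~\ref{cohom}, with $\ell$ in place of $h$, gives
\[
\|\e^{2\alpha}v\|\le\|\ell\|\,\|\e^\alpha g\|
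\le2\delta\,\|\ell\|\,\|h\|\,\|\e^\alpha W\|
\le\tfrac16\cdot\tfrac76\cdot\tfrac32\,\|G\|\le\|G\| .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Existence and uniqueness of the expansions}

At order zero, \eqref{scalar} holds with $u_0=0$ and $c_0=0$. At order $n\ge1$
it reads
\begin{equation}\label{recursion}
u_n^+-2u_n+u_n^-+S_n=c_n,
\end{equation}
where $S_n$ is the coefficient of $\e^n$ in $\e^\alpha(u-u^-)+\e V'(\theta+u)$.
It depends only on $u_1,\dots,u_{n-1}$, and it belongs to $\A$ if they do. In
Fourier coefficients, \eqref{recursion} and the normalization are equivalent to
\[
c_n=\hat S_{n,0},\qquad\hat u_{n,0}=0,\qquad
\hat u_{n,k}=|e^{2\pi ik\omega}-1|^{-2}\,\hat S_{n,k}\quad(k\ne0).
\]
The multiplier grows at most polynomially in $k$, so $u_n\in\A$. Existence and
uniqueness follow by induction. The function estimated in \eqref{residual} is
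holomorphic in $(\e,\theta)$ near $\{0\}\times\TT_\rho$, and its Taylor
coefficients in $\e$ vanish up to order $N$. This gives \eqref{residual} and
proves (A).

\subsection{The equation for the remainder}

Let $p=u^{[\le4\alpha]}$ and $q=c^{[\le4\alpha]}$, and define $v,\kappa,z,\ell$
by
\[
u=p+\e^{4\alpha}v,\qquad c=q+\e^{4\alpha}\kappa,\qquad
z=\e^{2\alpha}v,\qquad\ell=1+p' .
\]
Then $\av v=0$, $z_0=0$, $\ell_0=1$ and $\av\ell=1$. The polynomials $p,q$ solve
\eqref{scalar} up to order $4\alpha$, so
\begin{equation}\label{eq-p}
Lp+\e V'(\theta+p)-q=\e^{4\alpha+1}E,
\end{equation}
with $E$ holomorphic near $\{0\}\times\TT_\rho$. Differentiating in $\theta$ and
using $L1=0$, we get
\begin{equation}\label{eq-l}
L\ell+\e V''(\theta+p)\,\ell=\e^{4\alpha+1}E' .
\end{equation}
Since $u-p=\e^{4\alpha}v=\e^{2\alpha}z$, Taylor's formula gives
\[
V'(\theta+u)=V'(\theta+p)
+\e^{4\alpha}\bigl(V''(\theta+p)\,v+Q(\e,\theta,z)\bigr),
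\]
where
$Q(\e,\theta,\zeta)=\zeta^2\int_0^1(1-t)\,V'''(\theta+p+t\e^{2\alpha}\zeta)\,dt$.
Subtracting \eqref{eq-p} from \eqref{scalar} and dividing by $\e^{4\alpha}$, we
obtain
\begin{equation}\label{eq-v}
Lv+\e V''(\theta+p)\,v-\kappa=-\e\bigl(E+Q(\e,\theta,z)\bigr).
\end{equation}
Now multiply \eqref{eq-v} by $\ell$ and subtract $v$ times \eqref{eq-l}. The
terms containing $V''$ cancel, and the series $G$ of \eqref{G} is found to be
\begin{equation}\label{key}
G=\e F(\e,\theta,z),\qquad\text{where}\quad
F(\e,\theta,\zeta)=-\ell E-\ell\,Q(\e,\theta,\zeta)-\e^{2\alpha}E'\zeta .
\end{equation}
Both $p$ and $\e^{2\alpha}\zeta$ vanish at $\e=0$, so $F$ is holomorphic near
$\{0\}\times\TT_\rho\times\{|\zeta|\le1\}$.

\subsection{The Gevrey estimate}

Neither $F$ nor $\ell$ depends on $r$. Take $M$ and $r_0$ from
Lemma~\ref{norm}(iii), and fix $r\le\min(r_0,1)$ so small that
\[
rM\le1,\qquad\delta\le\tfrac1{12},\qquad\sup_N\|\ell-1\|_N\le\tfrac16 .
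\]
The last condition can be met because $\ell-1=p'$ is a polynomial in $\e$
without constant term, so that the supremum is $O(r)$.

We claim that $\|z\|_N\le1$ for every $N$. Indeed $\|z\|_0=0$. If $\|z\|_N\le1$,
then Lemma~\ref{linear}, equation \eqref{key} and Lemma~\ref{norm} give
\[
\|z\|_{N+1}\le\|G\|_{N+1}\le r\,\|F(\e,\theta,z)\|_N\le rM\le1 .
\]
This proves the claim. It also shows that $\|G\|_N\le1$, and hence
$\|\kappa\|_N\le2$, for every $N$.

It follows that $u=p+\e^{2\alpha}z$ and $c=q+\e^{4\alpha}\kappa$ satisfy
$\|u\|_N+\|c\|_N\le C'$, with $C'$ independent of $N$. By Lemma~\ref{norm}(i),
\[
|u_n|_{\rho_0}+|c_n|\le C'r^{-n}n^{(\tau/\alpha)n}\qquad(n\ge1).
\]
Since $K_n=(u_n,u_n-u_n^-)$ for $n\ge1$ and $\mu=c+\e^\alpha\omega$, part (B)
holds with $R=1/r$. \qed

\appendix
\section{Optimality of the exponent for analytic potentials}\label{sec:sharp}

The hypothesis below says that the Diophantine exponent $\tau$ is attained. It
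holds, for instance, for the golden mean with $\tau=1$. We make no claim of
optimality for trigonometric polynomials.

\begin{proposition}
Let $\omega\in\D(\nu,\tau)$, and assume that
$|e^{2\pi ik\omega}-1|\le\nu'k^{-\tau}$ for some $\nu'$ and infinitely many
$k\ge1$. Then there is a real analytic $V$ for which no estimate
$\sup_{\TT}|K_n|\le CR^nn^{\sigma n}$, $n\ge1$, holds with $\sigma<\tau/\alpha$.
\end{proposition}

\begin{proof}
Take $V'(\theta)=a\sum_{k\ne0}e^{-|k|}e^{2\pi ik\theta}$ with $a\in\RR$. By
\eqref{recursion} and induction, $\hat u_{n,k}$ is a polynomial $P_{n,k}(a)$ of
degree at most $n$ which vanishes at $a=0$. On the $k$-th Fourier mode, $L$ is
multiplication by $e^{-2\pi ik\omega}d_k(d_k+\e^\alpha)$, where
$d_k=e^{2\pi ik\omega}-1$. Differentiating \eqref{scalar} at $a=0$ therefore
gives $|P'_{1+\alpha j,k}(0)|=e^{-k}|d_k|^{-j-2}$ for $k\ge1$ and $j\ge0$.
Choose $j=k$ and $n=1+\alpha k$. Along the integers $k$ of the hypothesis,
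\begin{equation}\label{lower}
\log|P'_{n,k}(0)|\ge\tau k\log k-O(k)=s\,n\log n-O(n).
\end{equation}

Suppose that for every $a$ an estimate with some $\sigma<s$ holds. Then $\RR$ is
the union of the closed sets
\[
B_m=\bigl\{a\in\RR:\ |P_{n,k}(a)|\le m^nn^{(s-1/m)n}
\text{ for all }n\ge1,\ k\in\ZZ\bigr\},\qquad m=1,2,\dots
\]
By Baire's theorem, some $B_m$ contains a compact interval $I$ of positive
length. Let $\Lambda=1+\max_I|a|$. If $P$ is a polynomial of degree at most $n$,
Cauchy's inequality and Lagrange interpolation at $n+1$ equally spaced points of
$I$ give
\[
|P'(0)|\le\max_{a\in\CC,\,|a|=1}|P(a)|
\le\sum_{j=0}^n\frac{(n\Lambda/|I|)^n}{j!\,(n-j)!}\,\max_I|P|
\le\Bigl(\frac{2e\Lambda}{|I|}\Bigr)^n\max_I|P| .
\]
Hence $\log|P'_{n,k}(0)|\le(s-1/m)\,n\log n+O(n)$ uniformly in $k$, which
contradicts \eqref{lower}.
\end{proof}

\end{document}
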